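\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\syz}{\mathsf{\Omega}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
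\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Cok}{\mathsf{Cok}}
\DeclareMathOperator{\Cl}{\mathsf{Cl}}
\DeclareMathOperator{\spec}{\mathsf{Spec}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extended modules and negative K-theory]{Extended modules, negative K-theory and direct-sum decompositions over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
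Let $R$ be a commutative noetherian local ring with completion $\widehat R$.
We determine which finitely generated $\widehat R$-modules are extended from $R$, in every dimension.
There are two obstructions.
The first is local on the punctured spectrum, and for an excellent $\Q$-algebra it vanishes exactly when the module has a connection over $R$.
The second is a class in a Grothendieck group.
For modules locally free on the punctured spectrum only the second occurs, and it lies in $\K_{-1}(R)$.
As an application, we describe the monoid of finitely generated modules over every local ring of dimension at least two.
We also show that vector bundles on the punctured spectrum of an isolated singularity of depth at least three form a Krull monoid with class group $\K_{-1}(R)$ and with prime divisors in every class.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring with completion $\widehat R$.
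A finitely generated $\widehat R$-module is called {\em extended} if it is the completion of a finitely generated $R$-module.
To decide which modules are extended is a basic problem of local algebra; see \cite{CS,FSW,HW} and \cite[Chapter 2]{LW}.
Since the Krull--Schmidt theorem holds over $\widehat R$, the answer also governs direct-sum decompositions over $R$.

Criteria have been available in low dimension.
In dimension one, Levy and Odenthal \cite{LO} and Hassler and Wiegand \cite{HW} reduced the problem to the minimal primes.
When $R$ and $\widehat R$ are normal of dimension two, a torsion-free module is extended if and only if its divisor class comes from $R$; this goes back to Weston \cite{Wes}, see \cite[Chapter 2]{LW}.
In higher dimension, modules that are locally free on the punctured spectrum are extended when $R$ is Henselian, by Elkik \cite{El}.
Without the Henselian assumption they are direct summands of extended modules, as was shown by Takahashi \cite{T1} in the maximal Cohen--Macaulay case and by Bahlekeh, Hakimian, Salarian and Takahashi \cite{BHST} in general.
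Frankild, Sather-Wagstaff and Wiegand \cite{FSW} showed that an arbitrary module need not even be such a summand.

On the other hand, the isomorphism classes of $R$-modules form a Krull monoid under direct sum \cite{Fa,Wi}.
Such a monoid is determined by its class group and the number of prime divisors in each class.
These data were computed for all modules over one-dimensional analytically unramified rings by Facchini, Hassler, Klingler and Wiegand \cite{FHKW}.
Baeth and Geroldinger \cite{BG} treated torsion-free modules over certain rings of dimensions one and two.
To our knowledge, neither a general criterion for being extended nor the structure of this monoid has been known in higher dimension.

The purpose of this paper is to settle both problems.
We first prove that an $\widehat R$-module is a direct summand of an extended module as soon as this holds at each nonmaximal prime.
If $R$ contains $\Q$ and has regular formal fibers, this is also equivalent to the existence of a connection relative to $R$; see Theorem \ref{summand}.
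We then show that such a summand is itself extended if and only if its class vanishes in a group $\C(R)$, which is a cokernel of Grothendieck groups of the two punctured spectra; see Theorem \ref{criterion}.
For a module that is locally free on the punctured spectrum, this class lies in Bass's group $\K_{-1}(R)$, and every element of $\K_{-1}(R)$ occurs if $R$ is an isolated singularity; see Theorem \ref{negative}.
The rank conditions of dimension one and the divisor class of dimension two are the first two cases of this invariant.
In higher dimension it is not detected by divisor classes; see Example \ref{knorrer}.

As an application, we determine the monoid of all finitely generated modules over an arbitrary local ring of dimension at least two.
Its class group is $\C(R)$, and all classes contain the same infinite number of prime divisors.
The corresponding statement holds for modules locally free on the punctured spectrum whose depth is at least a given $r<\depth R$; see Theorem \ref{monoid}.
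In particular, vector bundles on the punctured spectrum of an isolated singularity of depth at least three satisfy the Krull--Schmidt theorem if and only if $\K_{-1}(R)=0$.

One special case of the criterion is already within reach of the literature.
For maximal Cohen--Macaulay modules over a Gorenstein isolated singularity, it follows from \cite{T1} and Thomason's classification of dense subcategories \cite{Th}; compare Puthenpurakal \cite{Pu}.
The role of $\K_{-1}$ in the idempotent completion of singularity categories is explained in \cite{Or,KPS}, and its relation to class groups of normal surfaces in \cite{Wei}.
Our arguments use no triangulated stable category, and so they apply to all rings and all modules.

\section{Basic definitions}

In this section we fix notation and collect the standard facts needed later.

\begin{conv}
Throughout, $(R,\m,k)$ is a commutative noetherian local ring with Henselization $R^h$ and completion $(S,\n)=(\widehat R,\m\widehat R)$.
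Modules are finitely generated, apart from modules of differentials and modules of sections or cohomology of sheaves.
We set
$$
U=\spec R\setminus\{\m\},\qquad V=\spec S\setminus\{\n\},\qquad \tau=\max\{|k|,\aleph_0\},
$$
and denote by $f\colon V\to U$ the natural map, which is flat and surjective.
The sheaf on $V$ defined by an $S$-module $N$ is written $N|_V$.
\end{conv}

\begin{dfn}
(1) We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$.
The direct summands of finite direct sums of copies of $N$ form the category $\add N$.
We write $\syz N$ for a first syzygy of $N$ and $\mu(N)$ for its minimal number of generators.\\
(2) We denote by $\md R$ the category of $R$-modules, and by $\md_0R$ the subcategory of modules that are free at every point of $U$.
The same notation is used over $S$.\\
(3) An $S$-module $N$ is {\em weakly extended} if $N\mid\widehat M$ for some $R$-module $M$.
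The category of weakly extended modules is denoted by $\W$.\\
(4) A short exact sequence of $S$-modules is {\em locally split} if it splits at every point of $V$.\\
(5) A {\em connection} on an $S$-module $N$ is an $R$-linear map $\nabla\colon N\to N\otimes_S\Omega_{S/R}$ with $\nabla(sn)=s\nabla(n)+n\otimes ds$.
Here $\Omega_{S/R}$ is the ordinary module of K\"ahler differentials.
\end{dfn}

\begin{rem}\label{facts}
(1) The Krull--Schmidt theorem holds for $S$-modules, and indecomposable $S$-modules have local endomorphism rings.
For $R$-modules $A$ and $B$, the relation $\widehat A\mid\widehat B$ implies $A\mid B$, and $\widehat A\cong\widehat B$ implies $A\cong B$; see \cite[Chapter 1]{LW}.
Consequently, if $N\oplus\widehat A\cong\widehat B$, then $N$ is extended.\\
(2) For an $R$-module $M$ the natural map $\Gamma_\m(M)\to\Gamma_\n(\widehat M)$ is bijective.
An $S$-module of finite length has finite length over $R$ and is extended.
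It has at most $\tau$ elements, and there are at most $\tau$ such modules up to isomorphism.\\
(3) Every coherent sheaf on $V$ has the form $N|_V$.
One has $\Hom(N|_V,N'|_V)=\varinjlim_s\Hom_S(\n^sN,N')$.
Hence, if $N|_V\cong N'|_V$, then for some $s$ there is a homomorphism $\n^sN\to N'$ whose kernel and cokernel have finite length.
\end{rem}

\begin{dfn}
(1) Let $\C(R)$ be the abelian group generated by symbols $\cl N$ for the isomorphism classes of modules $N\in\W$, subject to the relations
$$
\cl{N\oplus N'}=\cl N+\cl{N'},\qquad \cl{\widehat M}=0\quad(M\in\md R).
$$
(2) Let $\LL(U)$ be the Grothendieck group of coherent sheaves on $U$ with respect to the short exact sequences that split at every point.
Define $\LL_w(V)$ in the same way, using only those coherent sheaves on $V$ each of whose stalks is a direct summand of the corresponding stalk of some $\widehat M|_V$.
Pullback gives a homomorphism $f^*\colon\LL(U)\to\LL_w(V)$.\\
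(3) As usual, $\K_0$ and $\G_0$ denote the Grothendieck groups of vector bundles and of coherent sheaves, and $\K_{-1}$ denotes the first negative K-group \cite{TT}.
\end{dfn}

\begin{dfn}
(1) For a category $\X$ of modules closed under finite direct sums and direct summands, $\M(\X)$ is the monoid of isomorphism classes in $\X$ under direct sum.\\
(2) For an abelian group $G$ and an infinite cardinal $\kappa$, put
$$
\B(G,\kappa)=\Bigl\{(a_{g,i})\in\N^{(G\times\kappa)}\Bigm|\textstyle\sum_{g,i}a_{g,i}\,g=0\text{ in }G\Bigr\},
$$
where $\N$ includes $0$.
This is the reduced Krull monoid with class group $G$ and exactly $\kappa$ prime divisors in each class.
Its divisor theory is the inclusion into $\N^{(G\times\kappa)}$; see \cite[Section 2.5]{GH}.
\end{dfn}

\section{Koszul complexes and direct summands of extended modules}

This section deals with the first obstruction.
The following theorem, on which the rest of the paper depends, says that the closed point plays no role in it.

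\begin{theorem}\label{summand}
Consider the following conditions on an $S$-module $N$.
\begin{enumerate}[\rm(1)]
\item $N$ is weakly extended.
\item $N\cong M\otimes_{R^h}S$ for some $R^h$-module $M$.
\item For each $\q\in V$ there is an $R$-module $M$ with $N_\q\mid\widehat M_\q$.
\item $N$ has a connection.
\end{enumerate}
Then {\rm(1)} $\Leftrightarrow$ {\rm(2)} $\Leftrightarrow$ {\rm(3)} $\Rightarrow$ {\rm(4)}.
If $R$ contains $\Q$ and the fibers of $R\to S$ are regular, then all four conditions are equivalent.
\end{theorem}

We need a lemma on algebras that need not be commutative.
The splitting of Koszul complexes used in its proof is due to Takahashi \cite[Corollary 3.2]{T2}, and the case $\Lambda=R$ of its last assertion is contained in \cite[Corollary 4.4]{BHST}.
For a complex $T$ we put $C_i(T)=\Cok(T_{i+1}\to T_i)$.
Complexes of free modules are assumed to lie in nonnegative homological degrees.

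\begin{lem}\label{koszul}
Put $d=\dim R$.
Let $\Lambda$ be a module-finite $R$-algebra, and let $P$ be a right $\widehat\Lambda$-module such that $P_\q$ is $\widehat\Lambda_\q$-projective for all $\q\in V$.
Then $P\mid C_d(T)$ for a complex $T$ of free $\widehat\Lambda$-modules whose total homology has finite length.
Moreover, $P\mid\widehat Q$ for some right $\Lambda$-module $Q$.
\end{lem}

\begin{proof}
Let $F$ be a free resolution of $P$.
The $S$-module $\Ext^1_{\widehat\Lambda}(P,\syz P)$ vanishes on $V$, so it is killed by a system of parameters $x_1,\dots,x_d$ of $R$.
Every extension of $P$ is a pushout of $0\to\syz P\to F_0\to P\to0$.
Hence these elements kill $\Ext^1_{\widehat\Lambda}(P,X)$ for every $X$.

Let $T^i$ be the tensor product of $F$ with the Koszul complex on $x_1,\dots,x_i$.
Its homology is the Koszul homology of $P$, and thus vanishes in degrees above $i$.
We show by induction that $P\mid C_i(T^i)$, starting from $C_0(T^0)=P$.
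Let $B$ be the image of $T^i_{i+1}\to T^i_i$, and let $\eta$ be the class of
$$
0\to B\to T^i_i\to C_i(T^i)\to0.
$$
The complex $T^{i+1}$ is the mapping cone of multiplication by $x=x_{i+1}$ on $T^i$.
As $\HH_{i+1}(T^i)=0$, we have $C_{i+1}(T^i)\cong B$, and therefore
$$
C_{i+1}(T^{i+1})\cong(B\oplus T^i_i)/\{(xb,-b)\mid b\in B\}.
$$
So $C_{i+1}(T^{i+1})$ is the middle term of the extension $x\eta$.
Let $s\colon P\to C_i(T^i)$ be a split monomorphism.
Since $s^*(x\eta)=x\,s^*\eta=0$, the map $s$ lifts to $C_{i+1}(T^{i+1})$, and any lift is a split monomorphism.
This completes the induction, and $T=T^d$ satisfies the first assertion.

Next, let $T''$ be any complex of free $\widehat\Lambda$-modules that is homotopy equivalent to $T$.
Choose chain maps $v\colon T\to T''$ and $u\colon T''\to T$ with $1=uv+\partial h+h\partial$.
This writes the identity of $C_d(T)$ as the sum of a map factoring through $C_d(T'')$ and a map factoring through $T_{d-1}$.
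Hence
\begin{equation}\label{htpy}
P\mid C_d(T'')\oplus T_{d-1}.
\end{equation}
The homology of $T$ is finitely generated over $\Lambda$.
Thus there is a $\Lambda$-linear quasi-isomorphism $T'\to T$ with $T'$ a complex of free $\Lambda$-modules.
The map $T'\to T'\otimes_RS$ is a quasi-isomorphism, because the homology of $T'$ has finite length.
It follows that $T'\otimes_RS\to T$ is a quasi-isomorphism, and hence a homotopy equivalence.
For $T''=T'\otimes_RS$, the right-hand side of \eqref{htpy} is the completion of a $\Lambda$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{summand}]
(1) $\Leftrightarrow$ (2):
Every $R^h$-module is a direct summand of $M\otimes_RR^h$ for some $R$-module $M$ by \cite[Section 3]{FSW}, so (2) implies (1).
Conversely, let $N\mid\widehat M$, and decompose $M\otimes_RR^h$ into indecomposable modules.
Since $R^h$ is Henselian, their completions are indecomposable \cite[Proposition 4.8(1)]{BHST}.
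By the Krull--Schmidt theorem, $N$ is a direct sum of some of these completions.

(1) $\Rightarrow$ (3), (4):
Condition (3) is clear.
The module $M\otimes_RS$ has the connection $1\otimes d$, and a direct summand of a module with a connection inherits one.

(3) $\Rightarrow$ (1):
For an $R$-module $E$, one has $N_\q\in\add\widehat E_\q$ if and only if the composition map
$$
\Hom_S(\widehat E,N)\otimes_S\Hom_S(N,\widehat E)\to\End_S(N)
$$
is surjective at $\q$.
This is an open condition on $\q$.
As $V$ is quasi-compact, we find a single $R$-module $E=R\oplus E'$ with $N_\q\in\add\widehat E_\q$ for all $\q\in V$.
Put $\Lambda=\End_R(E)$ and $P=\Hom_S(\widehat E,N)$.
Then $P$ is a right $\widehat\Lambda$-module that is projective at every point of $V$.
Lemma \ref{koszul} gives a $\Lambda$-module $Q$ with $P\mid\widehat Q$.
If $e\in\Lambda$ is the projection onto the summand $R$, then $N\cong Pe$ is a direct summand of $\widehat Qe=\widehat{Qe}$.

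Finally, assume that $R$ contains $\Q$ and has regular formal fibers.
We prove (4) $\Rightarrow$ (2).
Write $N$ as the cokernel of a matrix $A\colon S^b\to S^a$.
A connection on $N$ lifts to a map $v\mapsto dv+\Theta v$ on $S^a$, where $\Theta$ is a matrix over $\Omega_{S/R}$.
Applying this map to the columns of $A$, we get a matrix $\Theta'$ over $\Omega_{S/R}$ with
\begin{equation}\label{gauge}
dA+\Theta A=A\Theta'.
\end{equation}
The homomorphism $R\to S$ is regular, so $S$ is a filtered colimit of smooth $R$-algebras by Popescu's theorem \cite{Po}.
Hence there are a smooth $R$-algebra $B$, an $R$-algebra map $\phi\colon B\to S$ and a matrix $A_B$ over $B$ such that $\phi(A_B)=A$ and $A_B$ satisfies an equation \eqref{gauge} over $\Omega_{B/R}$.

The prime $\fb=\phi^{-1}(\n)$ lies over $\m$ and has residue field $k$.
Choose $t_1,\dots,t_r\in\fb$ such that $R[t]=R[t_1,\dots,t_r]\to B$ is \'etale at $\fb$.
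Then $R[t]_{(\m,t)}$ and $B_\fb$ have the same Henselization and the same completion $S[[t]]$.
The map $R[t]_{(\m,t)}\to R^h$ sending each $t_i$ to $0$ extends to this Henselization.
Therefore the matrix $A_0$ obtained from $A_B$ by setting $t=0$ in $S[[t]]$ has entries in $R^h$.

The derivation $\partial_i=\partial/\partial t_i$ of $S[[t]]$ restricts to an $R$-derivation $B\to S[[t]]$.
So \eqref{gauge} yields matrices $\Theta_i,\Theta_i'$ over $S[[t]]$ with
$$
\partial_iA_B+\Theta_iA_B=A_B\Theta_i'\qquad(1\le i\le r).
$$
Since $\Q\subseteq S$, we can solve $\partial_rX=-\Theta_rX$ and $\partial_rY=-\Theta_r'Y$ by power series in $t_r$ whose constant terms are identity matrices.
Then $\partial_r(X^{-1}A_BY)=0$, so $X^{-1}A_BY=A_B|_{t_r=0}$.
The equations for $i<r$ remain valid after setting $t_r=0$.
By induction, $A_B$ is equivalent to $A_0$ over $S[[t]]$.
Now $\phi$ extends to a continuous homomorphism $S[[t]]\to S$, which is the identity on $R$ and hence on $S$.
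Applying it, we see that $A$ is equivalent to $A_0$ over $S$.
This proves (2).
\end{proof}

\begin{rem}
Condition (4) does not imply (1) in positive characteristic.
Let $R=\mathbb F_p[x,y]_{(x,y)}$.
Then $S$ is generated over $R$ by $p$-th powers, so $\Omega_{S/R}=0$ and every module has a connection.
Take $h\in x\mathbb F_p[[x]]$ transcendental over $\mathbb F_p(x)$, and put $\q=(y-h)$.
Since $\q\cap R=0$, every $\widehat M_\q$ is free.
Hence $S/\q$ does not satisfy (3).
\end{rem}

We record two consequences.
The first extends Elkik's theorem to modules that are not locally free, and the second will be used in Section 5.

\begin{cor}\label{count}
\begin{enumerate}[\rm(1)]
\item If $R$ is Henselian, then an $S$-module is extended if and only if it satisfies condition {\rm(3)} of Theorem \ref{summand}.
\item One has $\md_0S\subseteq\W$, and $\md_0S$ has at most $\tau$ isomorphism classes.
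\end{enumerate}
\end{cor}

\begin{proof}
Only the bound needs a proof.
A complex whose total homology has finite length is obtained in the derived category from shifts of $k$ by finitely many mapping cones.
The morphisms between two such complexes form a module of finite length.
So there are at most $\tau$ such complexes up to isomorphism, and we fix a free resolution $T''$ of each.
By \eqref{htpy} with $\Lambda=R$, each indecomposable module in $\md_0S$ is $S$ or one of the finitely many indecomposable summands of some $C_d(T'')$.
\end{proof}

\section{Extended modules and negative K-theory}

In this section we study the second obstruction.
The key point is that the symbol $\cl N$, which by definition is additive only on direct sums, is additive on all locally split sequences.
The proof adapts the two-out-of-three arguments of \cite[Section 3]{FSW}.

\begin{lem}\label{additive}
\begin{enumerate}[\rm(1)]
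\item Every element of $\C(R)$ has the form $\cl N$, and $\cl N=0$ if and only if $N$ is extended.
\item If $0\to X\to N\to Y\to0$ is locally split and $X,Y\in\W$, then $N\in\W$ and $\cl N=\cl X+\cl Y$.
\item If $N\in\W$ and $N'|_V\cong N|_V$, then $N'\in\W$ and $\cl{N'}=\cl N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $N\oplus N'$ is extended, then $-\cl N=\cl{N'}$.
This gives the first assertion.
If $\cl N=0$, the Krull--Schmidt theorem shows that $N\oplus\widehat A\cong\widehat B$ for some $R$-modules $A,B$.
Hence $N$ is extended by Remark \ref{facts}(1).

(2) Choose isomorphisms $X\oplus X'\cong\widehat A$ and $Y\oplus Y'\cong\widehat B$.
We obtain a locally split sequence
$$
0\to\widehat A\to N\oplus X'\oplus Y'\to\widehat B\to0.
$$
Its class lies in $\Gamma_\n\Ext^1_S(\widehat B,\widehat A)$, which equals $\Gamma_\m\Ext^1_R(B,A)$ by Remark \ref{facts}(2).
So the sequence is the completion of a sequence of $R$-modules, and $N\oplus X'\oplus Y'$ is extended.
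Thus $N\in\W$ and $\cl N=-\cl{X'}-\cl{Y'}=\cl X+\cl Y$.

(3) By Theorem \ref{summand}, every module with the same sheaf as $N$ belongs to $\W$.
Take $g\colon\n^sN\to N'$ as in Remark \ref{facts}(3).
A short exact sequence with an end term of finite length is locally split, and modules of finite length have class zero.
Hence (2) gives $\cl N=\cl{\n^sN}=\cl{g(\n^sN)}=\cl{N'}$.
\end{proof}

We can now state the criterion for arbitrary modules.

\begin{theorem}\label{criterion}
The assignment $\cl N\mapsto[N|_V]$ is an isomorphism
$$
\C(R)\cong\Cok\bigl(f^*\colon\LL(U)\to\LL_w(V)\bigr).
$$
An $S$-module $N$ is extended if and only if it satisfies condition {\rm(3)} of Theorem \ref{summand} and $[N|_V]$ belongs to $f^*\LL(U)$.
\end{theorem}

\begin{proof}
The assignment clearly defines a homomorphism, and we construct its inverse.
Let $\F$ be one of the sheaves defining $\LL_w(V)$, and write $\F=N|_V$.
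Then $N\in\W$ by Theorem \ref{summand}, and $\cl N$ depends only on $\F$ by Lemma \ref{additive}(3).

Let $0\to\F'\to\F\to\F''\to0$ be a sequence of such sheaves that splits at every point.
Let $N'\subseteq N$ be the preimage of $\Gamma(V,\F')$.
Then $N'|_V=\F'$ and $(N/N')|_V=\F''$, so $\cl N=\cl{N'}+\cl{N/N'}$ by Lemma \ref{additive}(2).
We thus obtain a homomorphism $\LL_w(V)\to\C(R)$.
It kills $f^*\LL(U)$, because $f^*(M|_U)=\widehat M|_V$, and it induces the required inverse.
The last assertion follows from Theorem \ref{summand} and Lemma \ref{additive}(1).
\end{proof}

For modules that are locally free on $V$, the obstruction lies in a classical group.
Let $\C_0(R)$ be the subgroup of $\C(R)$ generated by the classes of modules in $\md_0S$.
Since $\cl{\syz N}=-\cl N$ for $N\in\md_0S$ by Lemma \ref{additive}(2), each element of $\C_0(R)$ is the class of a single module in $\md_0S$.

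\begin{theorem}\label{negative}
There are isomorphisms
$$
\C_0(R)\cong\Cok\bigl(\K_0(U)\to\K_0(V)\bigr)\cong\Ker\bigl(\K_{-1}(R)\to\K_{-1}(U)\bigr).
$$
Thus each $N\in\md_0S$ has a class $\delta(N)\in\K_{-1}(R)$, additive on short exact sequences in $\md_0S$, such that $N$ is extended if and only if $\delta(N)=0$.
If $R$ is an isolated singularity, then $\C_0(R)\cong\K_{-1}(R)$.
\end{theorem}

\begin{proof}
Short exact sequences of vector bundles split at every point.
So, as in the preceding proof, $[N|_V]\mapsto\cl N$ defines a surjection from $\K_0(V)/f^*\K_0(U)$ onto $\C_0(R)$.
Every element of the source is represented by some $N|_V$ with $N\in\md_0S$, since $-[N|_V]\equiv[(\syz N)|_V]$.
If $\cl N=0$, then $N\cong\widehat M$, and $M\in\md_0R$ because $f$ is faithfully flat.
Hence $[N|_V]\in f^*\K_0(U)$.
This proves the first isomorphism.

The schemes $U$ and $V$ are quasi-affine, so vector bundles and perfect complexes give the same $\K_0$ \cite[Corollary 3.9]{TT}.
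The localization theorem \cite[Theorem 7.4]{TT} yields a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
\K_0(R)&\to&\K_0(U)&\to&\K_{-1}(R\text{ on }\m)&\to&\K_{-1}(R)&\to&\K_{-1}(U)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\\
\K_0(S)&\to&\K_0(V)&\to&\K_{-1}(S\text{ on }\n)&\to&\K_{-1}(S).&&
\end{array}
$$
The first vertical map is bijective because both rings are local, and the third is bijective by excision \cite[Theorem 7.1]{TT}.
By Drinfeld \cite[Theorem 3.7]{Dr}, the group $\K_{-1}$ of a Henselian local ring is zero, so $\K_{-1}(S)=0$.
Therefore $\K_0(V)/f^*\K_0(U)$ is isomorphic to the cokernel of $\K_0(U)\to\K_{-1}(R\text{ on }\m)$, which is the kernel of $\K_{-1}(R)\to\K_{-1}(U)$.
Finally, $\K_{-1}(U)=0$ if $U$ is regular \cite[Proposition 6.8]{TT}.
\end{proof}

When the completion is an isolated singularity, the criterion can be stated without sheaves.

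\begin{cor}\label{g0}
Suppose that $S$ is an isolated singularity.
Then $\K_{-1}(R)$ is the cokernel of $\G_0(R)\to\G_0(S)$.
A module $N\in\md_0S$, for instance a maximal Cohen--Macaulay module, is extended if and only if its class in $\G_0(S)$ comes from $\G_0(R)$.
\end{cor}

\begin{proof}
The scheme $V$ is regular, and so is $U$ by faithful flatness.
Hence $\K_0(V)=\G_0(S)/\Z[k]$ and $\K_0(U)=\G_0(R)/\Z[k]$.
Now apply Theorem \ref{negative}.
\end{proof}

\begin{ex}
(1) If $\dim R=1$, then $U$ and $V$ are finite discrete sets and $\K_0$ records the ranks at their points.
So $\C_0(R)\cong\Z^q$, where $q=|V|-|U|$.
This is the splitting number of \cite{FHKW}.

(2) Let $R$ be an excellent normal domain of dimension two, so that $U$ and $V$ are regular of dimension one.
A sequence that splits at every point induces such sequences on the torsion parts and on the torsion-free quotients.
Hence $\LL(U)$ is the direct sum of $\K_0(U)=\Z\oplus\Cl(R)$ and the free abelian group on the modules $R_\p/\p^nR_\p$, where $\p$ has height one and $n\ge1$.
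The same holds for $\LL_w(V)$, using only the height one primes $\q$ with $\q\cap R\ne0$.
Each $\p S$ is a radical ideal; let $b(\p)$ be the number of its minimal primes.
Theorem \ref{criterion} gives
$$
\C(R)\cong\Cl(S)/\Cl(R)\ \oplus\ \bigoplus_{\p}\bigoplus_{n\ge1}\Z^{b(\p)-1}.
$$
The first summand is $\C_0(R)$, and it recovers the criterion for torsion-free modules recalled in the introduction.
\end{ex}

\section{Indecomposable modules and direct-sum decompositions}

To determine the monoid of modules, it remains to count the indecomposable modules in each class.
By Lemma \ref{additive}(3) we may change a module freely at the closed point, and we show that this suffices to make it indecomposable.
The use of a Jordan block for this purpose is classical; see \cite[Chapter 3]{LW}, and \cite{HKKW,CrS} for constructions of indecomposable modules of large rank.

\begin{lem}\label{jordan}
Let $N\ne0$ be an $S$-module of depth at least two, and let $m$ be an integer.
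Then $N$ has at least $\tau$ pairwise nonisomorphic indecomposable proper submodules $Z$ of finite colength with $\mu(Z)\ge m$.
\end{lem}

\begin{proof}
Let $x,y\in\n$ be an $N$-regular sequence.
Put $\fa=(x,y)$ and $H=N/\n N$, and fix $r\ge\max\{m,1\}$.
As a regular sequence is quasi-regular, the map $(h_0,\dots,h_r)\mapsto\sum x^{r-i}y^ih_i$ is an isomorphism $H^{r+1}\to\fa^rN/\n\fa^rN$.
By the Artin--Rees lemma there is an $s$ with $\n^sN\cap\fa^rN\subseteq\n\fa^rN$.
Put
$$
A=\fa^rN+\n^sN,\qquad B=\n\fa^rN+\n^sN.
$$
Then $A/B\cong H^{r+1}$.
Every $g\in\End_S(N)$ preserves $A$ and $B$, and it acts diagonally on $H^{r+1}$ through the induced map $\bar g\in\End_k(H)$.

For $\lambda\in k$, let $J_\lambda\in\End_k(H)$ be a single Jordan block with eigenvalue $\lambda$.
Let $Z_\lambda\subseteq A$ be the preimage of the subspace $\{(h_0,\dots,h_r)\mid h_1=J_\lambda h_0\}$.
This is a proper submodule of $N$ of finite colength, and $\mu(Z_\lambda)\ge r$.
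Since $\depth N\ge2$, every homomorphism $Z_\lambda\to Z_{\lambda'}$ extends uniquely to some $g\in\End_S(N)$, and then
$$
\bar gJ_\lambda=J_{\lambda'}\bar g.
$$
If $\lambda\ne\lambda'$, this forces $\bar g=0$.
An isomorphism would extend to an automorphism of $N$, so $Z_\lambda\not\cong Z_{\lambda'}$.
If $\lambda=\lambda'$, then $\bar g$ lies in the local ring $k[J_\lambda]$.
An idempotent of $\End_S(Z_\lambda)$ therefore extends to an idempotent $g$ with $\bar g\in\{0,1\}$, and $g\in\{0,1\}$ by Nakayama's lemma.
So $Z_\lambda$ is indecomposable.

We obtain $|k|$ isomorphism classes for each $r$, and infinitely many as $r$ grows.
\end{proof}

The next result removes the assumption on depth.
The adjustment of generators in its proof is the linear form of Gasch\"utz's lemma.

\begin{prop}\label{indec}
Let $N$ be an $S$-module.
There are at most $\tau$ isomorphism classes of $S$-modules $N'$ with $N'|_V\cong N|_V$.
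If $\dim N\ge2$, then exactly $\tau$ of them are indecomposable.
\end{prop}

\begin{proof}
By Remark \ref{facts}(3), each $N'$ is an extension of a module of finite length by $\n^sN/L$, for some $s$ and some $L\subseteq\Gamma_\n(N)$.
There are at most $\tau$ choices for the two end terms, and the group of extensions has finite length.
This proves the upper bound.

Assume $\dim N\ge2$.
Let $N_1$ be the largest submodule of $N$ of dimension at most one.
Then $N_2=N/N_1$ is nonzero, and $\dim S/\q\ge2$ for each of its associated primes $\q$.
As $S$ is a quotient of a regular ring, Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS} shows that $\HH^1_\n(N_2)$ is finitely generated.
Hence $D=\Gamma(V,N_2|_V)$ is a finitely generated module of depth at least two, with no nonzero submodule of dimension at most one.
The sheaf $N_1|_V$ is supported on a finite set $\Sigma$ of closed points of $V$, so it has no higher cohomology.
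We get an exact sequence
$$
0\to\bigoplus_{\q\in\Sigma}(N_1)_\q\to\Gamma(V,N|_V)\to D\to0.
$$

Take a submodule $Z\subseteq D$ as in Lemma \ref{jordan} with $m=\mu(Z)\ge\mu(N)$.
Lift minimal generators $z_1,\dots,z_m$ of $Z$ to sections $w_1,\dots,w_m$ of $N|_V$.
These generate $N|_V$ outside $\Sigma$.
For $\q\in\Sigma$, they span the vector space $N_\q/\q N_\q$ modulo the image $I$ of $(N_1)_\q$.
Select some of the $w_i$ that form a basis modulo $I$.
Since $\dim N_\q/\q N_\q\le m$, at least $\dim I$ of the $w_i$ remain.
Adding suitable elements of $(N_1)_\q$ to the remaining ones, we can make $w_1,\dots,w_m$ span $N_\q/\q N_\q$.
This can be done independently for the different $\q\in\Sigma$.
Thus we may assume that the $w_i$ generate $N|_V$, and then $N'=\sum Sw_i$ satisfies $N'|_V\cong N|_V$.

The kernel $N_1'$ of the surjection $N'\to Z$ is the largest submodule of $N'$ of dimension at most one.
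In particular, $N'$ determines $Z$ up to isomorphism.
Also $N_1'\subseteq\n N'$, because the $z_i$ are minimal generators.
A decomposition $N'=X\oplus Y$ induces a decomposition of $Z=N'/N_1'$.
As $Z$ is indecomposable, one of the summands, say $X$, is contained in $N_1'\subseteq\n N'$.
Then $X=\n X$, and so $X=0$.
Hence $N'$ is indecomposable, and Lemma \ref{jordan} provides $\tau$ such modules.
\end{proof}

In the locally free case the indecomposable modules can be chosen of large depth.

\begin{prop}\label{deep}
Assume $t=\depth R\ge2$.
Every $c\in\C_0(R)$ is the class of $\tau$ pairwise nonisomorphic indecomposable modules in $\md_0S$ of depth $t-1$.
\end{prop}

\begin{proof}
Duality of vector bundles commutes with $f^*$, so it induces an automorphism of $\C_0(R)$ by Theorem \ref{negative}.
Passing to an even syzygy or adding a free module does not change a class.
Hence there is a nonzero $X\in\md_0S$ of depth at least $t$ such that $N=\Hom_S(X,S)$ has class $(-1)^tc$.
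Note that $N\ne0$ and $\depth N\ge2$.
Let $Z\subseteq N$ be one of the modules of Lemma \ref{jordan}.
It has depth one, and $\cl Z=\cl N$.

We claim that $\Ext^i_S(Z,S)=0$ for $1\le i\le t-2$.
The complex $\mathbf R\Gamma_\n\RHom_S(Z,S)\simeq\RHom_S(Z,\mathbf R\Gamma_\n S)$ has no cohomology in degrees below $t$.
The restriction of $\RHom_S(Z,S)$ to $V$ is the vector bundle $X|_V$.
So in the stated range we have
$$
\Ext^i_S(Z,S)\cong\HH^i(V,X|_V)\cong\HH^{i+1}_\n(X)=0.
$$

If $\Ext^1_S(A,S)=0$, then every map from $\syz A$ to a free module extends to the free cover of $A$.
It follows that $\syz$ induces a bijection $\underline{\Hom}_S(A,B)\to\underline{\Hom}_S(\syz A,\syz B)$ on homomorphisms modulo those factoring through free modules; see \cite{AB}.
By the claim, $\syz^{t-2}$ is fully faithful on the modules $Z$ in the stable category.
Each $Z$ is indecomposable and not free, so its stable endomorphism ring is local.
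Therefore $\syz^{t-2}Z$ is the direct sum of a free module and a nonfree indecomposable module $Y$, and $Y$ determines $Z$ up to isomorphism.
The depth lemma gives $\depth Y=t-1$, and $\cl Y=(-1)^t\cl Z=c$.
\end{proof}

We now combine these results to describe the monoids.

\begin{theorem}\label{monoid}
Let $R$ be a local ring of dimension at least two.
\begin{enumerate}[\rm(1)]
\item One has $\M(\md R)\cong\B(\C(R),\kappa)$, where $\kappa$ is the number of isomorphism classes of $R$-modules.
\item Let $r=0$ or $0<r<\depth R$, and let $\X$ consist of the modules in $\md_0R$ of depth at least $r$.
Then $\M(\X)\cong\B(\C_0(R),\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) put $\X=\md R$ and $\X'=\W$.
In case (2) let $\X'$ consist of the modules in $\md_0S$ of depth at least $r$.
An $R$-module belongs to $\X$ if and only if its completion belongs to $\X'$.
The monoid $\M(\X')$ is free on the indecomposable modules.
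By Remark \ref{facts}(1) and Lemma \ref{additive}(1), completion identifies $\M(\X)$ with the submonoid of elements of class zero.
So it suffices to count the indecomposable modules of $\X'$ in each class.

(1) Let $c\in\C(R)$, and write $c=\cl N$ with $S\mid N$, so that $\dim N\ge2$.
By Proposition \ref{indec} and Lemma \ref{additive}(3), the class $c$ contains at least $\tau$ indecomposable modules.
Taking $c=0$, we see that $\kappa\ge\tau$.
Each extended module has only finitely many indecomposable summands, so $c$ contains at most $\kappa$ indecomposable modules.
It remains to treat the case $\kappa>\tau$.
For each $R$-module $M$, choose an indecomposable module $N_M$ with $N_M|_V\cong(N\oplus\widehat M)|_V$.
It has class $c$.
By the first assertion of Proposition \ref{indec} and Remark \ref{facts}(1), each fiber of the map $M\mapsto N_M$ on isomorphism classes has at most $\tau$ elements.
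Hence the image of this map has $\kappa$ elements.

(2) Each class contains at most $\tau$ modules by Corollary \ref{count}(2).
It contains at least $\tau$ indecomposable modules of $\X'$ by Proposition \ref{indec} if $r=0$, and by Proposition \ref{deep} if $r>0$.
\end{proof}

The arithmetic of Krull monoids with prime divisors in all classes is well understood, and it now transfers to modules.
The {\em set of lengths} of a module is the set of all $n$ such that it is a direct sum of $n$ indecomposable modules.

\begin{cor}\label{arith}
Let $\X$ be one of the categories in Theorem \ref{monoid}, and let $G$ be the corresponding group $\C(R)$ or $\C_0(R)$.
\begin{enumerate}[\rm(1)]
\item The Krull--Schmidt theorem holds in $\X$ if and only if $G=0$.
\item Every module in $\X$ has only one length if and only if $|G|\le2$.
\item If $G$ is infinite, then every finite nonempty set of integers greater than one is the set of lengths of a module in $\X$.
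\end{enumerate}
If $R$ is an isolated singularity of depth at least three, then these statements hold for the category of vector bundles on $U$, with $G=\K_{-1}(R)$.
\end{cor}

\begin{proof}
For a Krull monoid with class group $G$ and prime divisors in every class, (1) and (2) are standard \cite[Chapters 2 and 3]{GH}, and (3) is Kainrath's theorem \cite{Ka}.
When $\depth R\ge2$, vector bundles on $U$ correspond to the modules in $\md_0R$ of depth at least two.
So the last assertion is the case $r=2$, combined with Theorem \ref{negative}.
\end{proof}

The final example shows that the obstruction can be nonzero when all divisor classes vanish, and that the bound on $r$ in Theorem \ref{monoid}(2) cannot be improved.

\begin{ex}\label{knorrer}
Let $A=\CC[x,y]_{(x,y)}$ and $g=y^b-x^b(1+x)$ with $b\ge2$.
Then $g$ is irreducible in $A$ and has $b$ distinct analytic branches.
Put
$$
P_m=A[u_1,v_1,\dots,u_m,v_m]/(g+u_1v_1+\dots+u_mv_m).
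$$
Fix $m\ge1$, and let $R$ be the localization of $P_m$ at the origin.
Its completion $S$ is an isolated hypersurface singularity of dimension $2m+1$.

We claim that $\G_0(P_j)$ is generated by $[P_j]$ for all $j$.
The normalization of the domain $P_0$ is a semilocal principal ideal domain with residue fields $\CC$.
So the residue field has class zero in $\G_0(P_0)$, and the claim holds for $j=0$.
For $j\ge1$, the group $\G_0$ of $P_j/(u_j)=P_{j-1}[v_j]$ is generated by the free module, whose class in $\G_0(P_j)$ is zero.
The ring $P_j[u_j^{-1}]$ is a polynomial ring over $A[u_j^{\pm1}]$, so its group $\G_0$ is $\Z$.
The claim follows from the localization sequence.
Hence $\G_0(R)$ is generated by $[R]$.

The group $\G_0(S)/\Z[S]$ is the Grothendieck group of the stable category of maximal Cohen--Macaulay $S$-modules.
By Kn\"orrer periodicity \cite{Kn} it agrees with the corresponding group for $\CC[[x,y]]/(g)$, which is $\Z^b/\Z(1,\dots,1)$.
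Corollary \ref{g0} now gives
$$
\C_0(R)\cong\K_{-1}(R)\cong\Z^{b-1}.
$$
For $m\ge2$ both $R$ and $S$ are factorial \cite[XI, Corollaire 3.14]{SGA2}.
Nevertheless, some maximal Cohen--Macaulay $S$-modules are not extended, and Corollary \ref{arith}(3) applies to vector bundles on $U$.

Let $b=2$.
Then $S$ has exactly two nonfree indecomposable maximal Cohen--Macaulay modules $N_+$ and $N_-$ by \cite{Kn}, and their classes are $1$ and $-1$.
So $N_+^i\oplus N_-^j\oplus S^l$ is extended if and only if $i=j$, and the monoid of maximal Cohen--Macaulay $R$-modules is free of rank two.
Thus Theorem \ref{monoid}(2) fails for $r=\depth R$.
\end{ex}

\begin{rem}
Let $R$ be a Cohen--Macaulay isolated singularity.
By Theorem \ref{negative}, the monoid of maximal Cohen--Macaulay $R$-modules is the kernel of $\delta$ on the free monoid of maximal Cohen--Macaulay modules in $\md_0S$.
Taking syzygies shows that $\delta$ maps this free monoid onto $\K_{-1}(R)$.
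We do not determine which classes contain indecomposable maximal Cohen--Macaulay modules.
Example \ref{knorrer} shows that in general not all of them do.
\end{rem}

\end{document}
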